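# Massive rank-3 antisymmetric matter on 5-brane webs and its partition function to all instanton orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a 5-brane web for a massive hypermultiplet in the rank-3 antisymmetric representation of $SU(6)$. The known webs describe this matter only at zero mass. We evaluate in closed form the unrefined amplitudes of the new web and of the web for a half-hypermultiplet. For every six-tuple of Young diagrams, the matter contribution is a finite determinant built from an explicit $4\times4$ or $2\times2$ matrix polynomial. We show that it is a Weyl covariant Laurent polynomial. This proves the truncations conjectured by Hayashi, Kim, Lee and Yagi and extends them to all instanton numbers. For the half-hypermultiplet we also derive a finite recursion in the general $\Omega$-background.

## 1 Introduction

Many five-dimensional $\mathcal N=1$ gauge theories can be drawn as webs of $(p,q)$ 5-branes [1]. A web displays Coulomb moduli and masses as lengths, and the topological vertex [2] turns it into a formula for the Nekrasov partition function [3]. This is especially useful for matter beyond the reach of standard ADHM quantum mechanics.

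The rank-3 antisymmetric representation $\mathbf{20}$ of $SU(6)$, denoted by $\mathbf{TAS}$, is an example. Hayashi, Kim, Lee and Yagi found webs with up to four half-hypermultiplets in it [4]; see also [5]. Their construction has two limitations. First, the webs contain no mass parameter for this matter. Second, the vertex formula contains an infinite auxiliary sum at each instanton number. In [4] the sum was expanded to finite order for zero, one and two instantons, and the series were conjectured to terminate.

Blow-up equations have since given recursive computations for such theories, including masses and refinement [6, 7]. For this matter the equations are conjectural. They were compared with the massless web at low order in [6]. In four dimensions, Tachikawa and Terashima obtained the Seiberg–Witten geometry of a massive $\mathbf{20}$ and described it by $\mathbb Z_2$-twisted punctures, with mass residue proportional to $\mathrm{diag}(1,1,1,-1,-1,-1)$ [8]. To our knowledge, neither a massive web nor a closed all-instanton formula has been given.

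In this paper we obtain both. The web arises by Higgsing a D-type quiver asymmetrically, and it may be viewed as a 5d counterpart of the twisted description in [8]. To sum its amplitude we use free fermions [9] and Borodin's method of deriving a difference system from a discrete Riemann–Hilbert problem [10]. Related Giambelli-type determinants appear in [11]. Our key observation is that for these webs the difference system has no moduli, so it can be written down without performing any sum.

The statements about Young diagram sums are proved as identities of formal series. The identification of the new web with the gauge theory is a physical statement. We support it by the exact one-loop spectrum, the massless limit at every instanton number, and the one-instanton formula of [6].

Section 2 constructs the web. Section 3 states and proves the closed formula. Section 4 treats the refined half-hypermultiplet, and section 5 gives a summary.

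## 2 $SU(6)$ gauge theories with massive rank-3 antisymmetric matter

### 2.1 Higgsing from a D-type quiver

In [4] a half-hypermultiplet is obtained by Higgsing the $SU(2)\times SU(2)$ symmetry of the tail $[SU(6)]-SU(3)_0$. We start instead from a tail with an extra $SU(6)_0$ node, to which two $SU(3)_0$ nodes are attached. It is realized by three NS5-branes next to an ON$^-$-plane [12]. Their upper and lower ends each carry a symmetry $SO(6)\cong SU(4)$.

We Higgs the lower factor by the principal nilpotent orbit, $[4]$ in $SU(4)$ notation. We Higgs the upper factor by the orbit $[3,1]$, which is $[3,3]$ in $SO(6)$ notation. In the language of [13], the three upper NS5-branes then end on one $(0,1)$ 7-brane. Its distance from the ON-plane is the mass parameter of an unbroken $U(1)$. We will find that, up to gauge singlets,
$$
[SU(6)_\kappa]-SU(6)_0-[SU(3)_0]^2\ \xrightarrow{\ \text{Higgsing}\ }\ [SU(6)_\kappa]-[1\,\mathbf{TAS}\text{ of mass }m].\tag{2.1}
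$$

The other side of the $SU(6)_\kappa$ node is still free. Attaching the half-hypermultiplet tail there gives $N_{\bf TAS}=\frac32$ with one mass. Attaching a second copy of (2.1) gives a Higgsing of the affine $D_6$ quiver to the marginal theory $SU(6)_0+2\,\mathbf{TAS}$ [14], with both of its masses.

### 2.2 Strip amplitudes

Let $A_i=e^{-a_i}$ with $\prod_{i=1}^6A_i=1$, and let $g=e^{-\epsilon}$ and $\mu=e^{-m}$. We treat these as indeterminates and set
$$
P(x)=\prod_{i=1}^6(x-A_i)=x^6-\chi_1x^5+\chi_2x^4-\chi_3x^3+\chi_4x^2-\chi_5x+1,
$$
$$
p(x)=\prod_{i=2}^5(x-A_i),\qquad A_0=\frac1{A_1A_6},\qquad \mu_\pm=\mu\pm\mu^{-1},\qquad \mathcal G(f)=\mathrm{PE}\Big[\frac{g\,f}{(1-g)^2}\Big],
$$
where PE is the plethystic exponential.

Cutting a web along its D5-branes leaves $n$ strips. Each D5-brane has a position $z_a$, a Young diagram and a vector $\gamma_a\in\mathbb Z^n$. The entry $\gamma_{aj}$ is $+1$ or $-1$ if the brane ends on strip $j$ from the right or the left, and zero otherwise. We encode strip $j$ by
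$$
\Lambda_j(x)=\prod_a(x-z_a)^{\gamma_{aj}}.
$$

The box $(i,j)$ of a diagram at $z$ is placed at $x=zg^{i-j}$. We decompose each diagram into diagonal hooks. A hook $h$ with boxes at $zg^{-l},\dots,zg^k$ has endpoints $u_h=zg^{k+1/2}$ and $v_h=zg^{-l-1/2}$. In a convenient framing, the normalized strip amplitude [15] is
$$
\mathcal S[\Lambda]=\prod_h\Big(\frac{\sqrt{u_hv_h}}{u_h-v_h}\prod_{x\in h}\Lambda^\circ(x)^{-\sigma_h}\Big)\prod_{h<h'}C_{hh'}^{\sigma_h\sigma_{h'}},\qquad
C_{hh'}=\frac{(u_h-u_{h'})(v_h-v_{h'})}{(u_h-v_{h'})(v_h-u_{h'})}.\tag{2.2}
$$
Here $h$ runs over the hooks on the strip, and $\sigma_h$ is $+1$ at a zero of $\Lambda$ and $-1$ at a pole. The symbol $\circ$ means that a vanishing factor $x-z$ is replaced by $z$.

The relation to the Nekrasov factor $N_{\lambda\lambda'}$ of [4] and to the hook lengths $\mathsf h(x)$ is
$$
N_{\lambda\lambda'}\Big(\frac{z'}z\Big)=\prod_{x\in\lambda}\Big(1-\frac{z'}x\Big)\prod_{x'\in\lambda'}\Big(1-\frac{x'}z\Big)\prod_{h\in\lambda,\,h'\in\lambda'}C_{hh'}^{-1},\qquad
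\mathcal S[x-z]^2=\prod_{x\in\lambda}\frac{g^{\mathsf h(x)}}{zx\,(1-g^{\mathsf h(x)})^2}.\tag{2.3}
$$
The product $\prod_j\mathcal S[\Lambda_j]$ depends on the $\gamma_a$ only through their inner products. The full amplitude also contains the diagram-independent factor
$$
\prod_{a<b}\mathcal G(z_a/z_b)^{\gamma_a\cdot\gamma_b},\tag{2.4}
$$
with the branes ordered from top to bottom.

**The half-hypermultiplet.** The tail in [4] has $n=2$ and one internal brane, at $A_0$:
$$
\Lambda_1=(x-A_1)(x-A_6)(x-A_0),\qquad \Lambda_2=\frac{p(x)}{x-A_0}.\tag{2.5}
$$
Let $\vec Y=(Y_1,\dots,Y_6)$ be the diagrams on the color branes and let $q$ be the instanton fugacity. By (2.3), the summand of [4] for $SU(6)_{5/2}+\frac12\mathbf{TAS}$ is, apart from its diagram-independent factor,
$$
q^{|\vec Y|}\,\mathcal S[P]\,\mathcal S[\Lambda_1]\,\mathcal S[\Lambda_2]\prod_{x\in\vec Y}x^7 .
$$
In this comparison we read the first two edge weights of [4] as $-A_1^7$ and $-A_1A_2^6$. These values are required by the brane length $m_0+7a_1$ and the one-instanton result given there.

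**The massive hypermultiplet.** The Nekrasov summand of the quiver (2.1) has the same form with $n=4$. Let $e_j$ be an orthonormal basis and $\alpha_j=e_j-e_{j+1}$. The nodes $SU(3)_0$, $SU(6)_0$, $SU(3)_0$ and $SU(6)_\kappa$ have $\gamma=\alpha_1,\alpha_2,\alpha_3$ and $e_3+e_4$, the simple roots of $D_4$. The three couplings of the tail enter as relative normalizations of the $\Lambda_j$. The ratios of the $\Lambda_j$ at $x=\infty$ and at $x=0$ are the fugacities of the two $SU(4)$ symmetries.

Higgsing merges D5-branes [16]. Suppose that $\gamma_a\cdot\gamma_b=-1$ and $z_a\to z_b$. On their common strip, each of their hooks contributes a zero to (2.2), and each coinciding pair of endpoints contributes a pole. The limit therefore vanishes unless the two diagrams agree. If they agree, they cancel from that strip and act as one brane with vector $\gamma_a+\gamma_b$.

We merge $\alpha_2,\alpha_1,\alpha_3,\alpha_2$ in turn with the color at $A_6$, and $\alpha_2,\alpha_1,\alpha_3$ with the color at $A_1$. We also form $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. These nine mergers freeze the nine Coulomb moduli of the tail. With the remaining parameters tuned, the branes are:

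| position | $A_6$ | $A_1$ | $A_2,\dots,A_5$ | $r=A_0/\mu$ | $s=A_1/\mu^2$ | $r'=\mu A_0$ |
|---|---|---|---|---|---|---|
| $\gamma$ | $e_1+e_2$ | $e_1+e_3$ | $e_3+e_4$ | $e_1-e_3$ | $e_2-e_3$ | $e_2-e_4$ |

Equivalently,
$$
\begin{aligned}
\Lambda_1&=(x-A_1)(x-A_6)(x-r),&\Lambda_2&=(x-s)(x-A_6)(x-r'),\\
\Lambda_3&=\frac{(x-A_1)\,p(x)}{(x-r)(x-s)},&\Lambda_4&=\frac{p(x)}{x-r'}.
\end{aligned}\tag{2.6}
$$
All four behave as $x^3$ at infinity, and their values at zero are $-(\mu^{-1},\mu^{-1},\mu^3,\mu^{-1})$. These are the orbits $[4]$ and $[3,1]$.

**The matter factors.** Put $\nu=n/2$. In both cases $\prod_j\Lambda_j=P^\nu$, and the internal branes join the strips into a tree. We define $\tau_n$ and $H^{(n)}_{\vec Y}$ by
$$
\sum_{\text{internal diagrams}}\ \prod_{j=1}^n\mathcal S[\Lambda_j]=\tau_n\,\mathcal S[P]^\nu\,H^{(n)}_{\vec Y},\qquad H^{(n)}_\emptyset=1.\tag{2.7}
$$
Different tails interact only through $\vec Y$. Hence
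$$
Z_{\rm inst}=\sum_{\vec Y}q^{|\vec Y|}\,\mathcal S[P]^2\prod_{x\in\vec Y}x^{6+\kappa-3N_{\bf TAS}}\prod_{\text{tails}}H_{\vec Y}.\tag{2.8}
$$
Fundamental matter contributes its usual factors. As usual, decoupled contributions from further parallel external legs are to be removed.

To make sense of (2.7), give $A_1$ degree 4, $\mu$ degree 1 and $A_2,\dots,A_5$ degree 0, and expand in increasing degree. A box on an internal brane with $\gamma=e_j-e_l$ carries the factor $(\Lambda_l/\Lambda_j)^\circ$. Its degree is $4,3,2,1$ for the branes at $A_0,r,s,r'$ respectively. The cross-ratios $C_{hh'}$ have degree zero, so the sums converge formally. For $n=2$ this is the $A_1$-expansion of [4].

## 3 Nekrasov partition function

We first state the result. Introduce two variables $b,c$ and the cubics
$$
F(x)=x^3+bx^2+\mu(cx-1),\qquad \tilde F(x)=x^3-(\chi_1+b)x^2+\mu^{-1}\big((\chi_5-c)x-1\big).
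$$
Multiplying out gives
$$
P-F\tilde F=x^2(\rho_0+\rho_1x+\rho_2x^2),\tag{3.1}
$$
where
$$
\begin{aligned}
\rho_0&=c^2-\ell_0,\qquad \ell_0=\chi_5c+\mu_-b+\mu\chi_1-\chi_4,\\
\rho_2&=b^2-\ell_2,\qquad \ell_2=\mu_-c-\chi_1b+\chi_5/\mu-\chi_2,\\
\rho_1&=\mu_+(1+bc)+\mu\chi_1c-\chi_5b/\mu-\chi_3 .
\end{aligned}
$$
Let $B_4(x)$ be the matrix of multiplication by $F(x)$ modulo $\rho_0$ and $\rho_1+x\rho_2$, in the basis $1,b,c,bc$. Explicitly, $B_4=x^3-\mu+xW$ with
$$
\begin{aligned}
W\cdot1&=xb+\mu c,\qquad W\cdot b=x\ell_2-\rho_1+\mu\,bc,\qquad W\cdot c=x\,bc+\mu\ell_0,\\
W\cdot bc&=x\big[\mu_-\ell_0-\chi_1bc+(\chi_5/\mu-\chi_2)c\big]+(\chi_4/\mu-\chi_1)b+(\chi_3-\mu_+)c\\
&\quad-\mu\chi_1\ell_0-\frac{\mu_-}{\mu}\Big(\ell_2-\frac{\rho_1}x\Big).
\end{aligned}\tag{3.2}
$$
The entries of $B_4$ are polynomials in $x$, $\chi_k$ and $\mu^{\pm1}$. At $\mu=1$ it splits into two blocks, one for each root of $c^2-\chi_5c+\chi_4-\chi_1=0$:
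$$
B_2(x)=x^3-1+x\begin{pmatrix}c&(\chi_5-\chi_2)x+\chi_3-2-\chi_1c\\ x&\chi_5-c-\chi_1x\end{pmatrix}.\tag{3.3}
$$

The matrix $B_n(A_i)$ has rank $\nu$. Write it as $R_iL_i$, with $R_i$ of size $n\times\nu$ and $L_i$ of size $\nu\times n$. For a hook $h$ of $Y_i$ with boxes at $g^{-l}A_i,\dots,g^kA_i$, set
$$
L_h=L_i\,B_n(gA_i)\cdots B_n(g^kA_i),\qquad R_h=B_n(g^{-l}A_i)\cdots B_n(g^{-1}A_i)\,R_i .
$$
Our main result is that, for $n=2,4$ and every $\vec Y$,
$$
\boxed{\;H^{(n)}_{\vec Y}=\det_{h,h'}\Big[\frac{L_hR_{h'}}{u_h-v_{h'}}\Big]\Big/\Big(\det_{h,h'}\Big[\frac1{u_h-v_{h'}}\Big]\Big)^{\nu}\;}\tag{3.4}
$$
The indices run over all hooks of $\vec Y$, and the numerator consists of $\nu\times\nu$ blocks. The right-hand side does not depend on the choice of factorizations and is invariant under constant conjugation of $B_n$.

### 3.1 Free fermions and a matrix polynomial

We first prove (3.4) with some matrix polynomial $B(x)$ in place of $B_n(x)$.

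Take $n$ fermions with $\langle\psi_j(u)\psi^*_l(v)\rangle=\delta_{jl}/(u-v)$. By the Cauchy determinant, (2.2) is a correlator in which a hook on strip $j$ inserts $\psi_j(u_h)\psi_j^*(v_h)$ if $\sigma_h=1$, and $\psi_j^*(u_h)\psi_j(v_h)$ if $\sigma_h=-1$.

For an internal brane at $z$ with $\gamma=e_j-e_l$, put $\omega=\Lambda_l/\Lambda_j$ and $x_t=zg^t$. Define
$$
G_z=\prod_{k\ge0}\big[1+\eta_k^+\,\psi_j\psi^*_l(x_{k+1/2})\big]\big[1+\eta_k^-\,\psi_l\psi^*_j(x_{-k-1/2})\big],
$$
$$
\eta_k^+=x_{k+1/2}\prod_{t=0}^k\omega^\circ(x_t),\qquad \eta_k^-=x_{-k-1/2}\prod_{t=1}^k\omega(x_{-t}).
$$
The terms with equally many $\eta^+$ and $\eta^-$ are the Young diagrams on this brane in Frobenius notation, with their correct weights. Since the internal branes form a tree, all other terms drop out of any correlator that is neutral on each strip.

Thus $\tau_n=\langle G\rangle$, where $G=\prod_zG_z$. As $G$ is the exponential of a bilinear, Wick's theorem expresses (2.7) as a determinant of the matrix kernel
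$$
K_{jl}(u,v)=\langle G\,\psi_j(u)\psi^*_l(v)\rangle/\langle G\rangle .
$$

Let $\Delta=\mathrm{diag}(P/\Lambda_j)$, so that $\omega=\Delta_j/\Delta_l$. Temporarily multiply $\Delta_1,\dots,\Delta_\nu$, and hence every $\omega$, by a formal parameter $\varepsilon$. At each order in $\varepsilon$, the kernel $K$ is rational.

Consider a factor $1+\eta\,\psi_j\psi_l^*(x_*)$ of $G$, and put $\mathsf N=\eta E_{lj}$, where $E_{lj}$ is a matrix unit. Contracting $\psi_l(u)$ with this factor and using $\psi_j(x_*)^2=0$ shows that
$$
\Big(1+\frac{\mathsf N}{u-x_*}\Big)K(u,v)\quad\text{is regular at }u=x_*.\tag{3.5}
$$
The same holds for $\Phi(u)=\lim_{v\to\infty}(u-v)K(u,v)$, and $\Phi(\infty)=1$.

The prefactor in (3.5) has determinant one. So $\det\Phi$ has no poles and equals one. It follows that $(u-v)\Phi(u)^{-1}K(u,v)$ has no poles in $u$. It is bounded at infinity, and evaluating it at $u=v$ gives
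$$
K(u,v)=\frac{\Phi(u)\Phi(v)^{-1}}{u-v}.\tag{3.6}
$$

Now define
$$
B(x)=\Phi(g^{-1/2}x)^{-1}\,\Delta(x)\,\Phi(g^{1/2}x).\tag{3.7}
$$
Its only possible finite poles are at the points $x_t$ with $t\in\mathbb Z$. By (3.5), near $x_*$ the matrix $\Phi(u)$ equals $1-\mathsf N/(u-x_*)$ times a regular invertible matrix. After removing these regular factors there are three cases.

- At $x_k$ with $k\ge1$, the residue is $(g^{1/2}\eta^+_{k-1}\Delta_j-g^{-1/2}\eta^+_k\Delta_l)E_{lj}$. It vanishes because $\eta_k^+/\eta^+_{k-1}=g\,\omega(x_k)$.
- At $x_{-k}$ with $k\ge1$, the residue is $(g^{1/2}\eta^-_k\Delta_l-g^{-1/2}\eta^-_{k-1}\Delta_j)E_{jl}$. It vanishes because $\eta^-_k/\eta^-_{k-1}=\omega(x_{-k})/g$.
- At $x_0=z$, $\Delta_l$ has a simple zero and $\Delta_j$ a simple pole. The only entry that could be singular is $\Delta_j-z^2\omega^\circ(z)\Delta_l/(x-z)^2$, and its pole cancels.

Hence $B(x)$ is a cubic polynomial at each order in $\varepsilon$.

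We may now set $\varepsilon=1$. Every box factor has positive degree, while every normalized contraction $\sqrt{uv}/(u-v)$ has nonnegative degree. So $\Phi$ converges at generic points, at $0$, and at the points $g^{k+1/2}A_i$.

Let $J_i$ be the set of $\nu$ strips on which color $i$ ends. The nonzero entries of $\Delta(A_i)$ are exactly those in $J_i$. We may therefore take $L_i$ to be the rows $J_i$ of $\Delta(A_i)\Phi(g^{1/2}A_i)$, and $R_i$ to be the columns $J_i$ of $\Phi(g^{-1/2}A_i)^{-1}$.

With this choice the products defining $L_h$ and $R_h$ telescope. By (3.6), the numerator of (3.4) becomes the Wick determinant multiplied by $\prod_i\prod_{x\in Y_i}\prod_{j\in J_i}\Delta_j(x)$. Since
$$
\mathcal S[P]=\det\Big[\frac1{u_h-v_{h'}}\Big]\prod_h\sqrt{u_hv_h}\prod_{x\in\vec Y}\frac1{P^\circ(x)},
$$
this proves (3.4) with $B$ in place of $B_n$.

### 3.2 Determination of the matrix polynomial

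Equation (3.7) gives three properties:

1. $B(x)=x^3+O(x^2)$ and $\det B=P^\nu$.
2. $B(A_i)$ has rank $\nu$.
3. $B(0)=-1$ for $n=2$, and $B(0)$ is conjugate to $-\mathrm{diag}(\mu,\mu,\mu,\mu^{-3})$ for $n=4$.

We show that they force $B$ to be conjugate to $B_n$. We work over the algebraic closure of the field of series.

**The case $n=2$.** Write $B=x^3+B'x^2+B''x-1$. The equation $\det B=P$ gives
$$
\mathrm{tr}B'=-\chi_1,\qquad \mathrm{tr}B''=\chi_5,\qquad \det B'=\chi_2-\chi_5,\qquad \det B''=\chi_4-\chi_1,
$$
$$
\mathrm{tr}\,B'B''=\chi_3-2-\chi_1\chi_5.\tag{3.8}
$$
A common eigenvector of $B'$ and $B''$ would give a monic cubic factor of $P$ with constant term $-1$, and there is none. An irreducible pair of $2\times2$ matrices is determined up to conjugation by these five invariants. The matrix (3.3) has the same invariants for either root $c$, which proves the claim.

**The case $n=4$.** The curve $\rho_0=0$ is a parabola, on which $b$ is quadratic in $c$. There $\rho_1$ and $\rho_2$ have degrees 3 and 4 in $c$. They have no common zero, since $F$ would then divide $P$, forcing $A_iA_jA_k=\mu$ for some triple. Thus
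$$
X(c)=-\rho_1/\rho_2,\qquad y(c)=F(X(c))
$$
are rational functions of degrees 4 and 12, and $y\,\tilde F(X)=P(X)$. At $c=\infty$ we have $X\sim-\mu_+\mu_-/c$ and $y\to-\mu^{-3}$.

We count zeros and poles, with multiplicity, for the determinant and the adjugate of $M(c)=y-B(X)$.

- At the four poles of $X$, property 1 gives $M=O(X^2)$. So $\det M$ has at most 32 poles and $\mathrm{adj}\,M$ at most 24. There are no other poles.
- At the three finite zeros of $X$, we have $M=-\mu-B(0)+O(X)$, and the constant term has rank one. This gives at least 9 zeros of $\det M$ and 6 common zeros of $\mathrm{adj}\,M$.
- At the twelve zeros of $y$, we have $X-A_i=O(y)$ for some $i$, so $M=-B(A_i)+O(y)$. This gives at least 24 and 12 zeros respectively.
- At $c=\infty$, $\det M$ vanishes by property 3.

Since $9+24+1>32$, the determinant vanishes identically.

The point $(X,y)=(0,-\mu^{-3})$ has the single preimage $c=\infty$, where $X$ is unramified. So $c\mapsto(X,y)$ is birational onto its image. For generic $x$, the four solutions of $X(c)=x$ therefore give four distinct eigenvalues of $B(x)$.

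Let $\xi(c)$ and $\zeta(c)$ be the left and right null vectors of $M$, each normalized to have coprime polynomial components. The components of each are linearly independent, because the four eigenvectors over a generic $x$ form a basis. Hence $\deg\xi\ge3$ and $\deg\zeta\ge3$. On the other hand $\mathrm{adj}\,M\propto\zeta\xi$, so
$$
\deg\xi+\deg\zeta\le24-6-12=6 .
$$
Thus $\deg\xi=3$, and a constant change of basis makes $\xi=(1,b,c,bc)$. The equation $\xi B(X)=F(X)\,\xi$ is then the definition of $B_4$. This completes the proof of (3.4).

### 3.3 Symmetries and truncation

The coefficients of $B_4$ and the invariants (3.8) depend on the $A_i$ only through the $\chi_k$. Therefore $H^{(n)}_{\vec Y}$ is rational and invariant under simultaneous permutations of the pairs $(A_i,Y_i)$.

We also have
$$
H^{(4)}_{\vec Y}\big|_{\mu=1}=\big(H^{(2)}_{\vec Y}\big)^2,\qquad H^{(4)}_{\vec Y}(\mu)=H^{(4)}_{\vec Y}(\mu^{-1}).\tag{3.9}
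$$
The first equation follows from the splitting (3.3). For the second, replace every $\Lambda_j$ by $P/\Lambda_j$. This preserves all inner products $\gamma_a\cdot\gamma_b$, and hence the summand of (2.7). Sections 3.1 and 3.2 apply to the new strips after relabeling, with $\mu$ inverted in property 3.

We next show that $H^{(n)}_{\vec Y}$ is a Laurent polynomial in the $A_i$ and $\mu$, with coefficients rational in $g$. By (3.9) and rationality it suffices to take $n=4$.

For $\mu_-\neq0$ there is an explicit factorization. The basis $1,b,c,bc$ spans the polynomials of degree at most three in $c$. By (3.1), the modulus $\rho_1+A_i\rho_2$ is proportional to $F(A_i)\tilde F(A_i)$, and both factors are quadratic in $c$. So we can choose
$$
L_i=\text{reduction modulo }\tilde F(A_i),\qquad R_i=\text{multiplication by }F(A_i).\tag{3.10}
$$

By the Cauchy determinant,
$$
H^{(4)}_{\vec Y}=\frac{\mathcal D}{\prod_{h<h'}(u_h-u_{h'})^2(v_h-v_{h'})^2},\qquad
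\mathcal D=\det\Big[\frac{L_hR_{h'}}{u_h-v_{h'}}\Big]\prod_{h,h'}(u_h-v_{h'})^2 .
$$
Here $\mathcal D$ is a polynomial in $u_h,v_h$ and the entries of $L_h,R_h$. At the generic point of any divisor in the torus of $(A_i,\mu)$, the Smith normal form provides regular $L_i$ and $R_i$. Poles can therefore occur only at $A_j=g^dA_i$ with $d\ge0$, where we use (3.10).

Suppose that $u_h=u_{h'}$ on such a divisor, with $h\in Y_i$ and $h'\in Y_j$. If $d>0$, then $L_h$ contains the factor $B_4(A_j)=R_jL_j$, so $L_h=VL_{h'}$ for a $2\times2$ matrix $V$. If $d=0$, the same holds with $V=1$. Near the divisor we can thus write
$$
L_h=VL_{h'}+(u_h-u_{h'})L'
$$
with $V$ and $L'$ regular. Coinciding $v$'s give the same relation for the $R$'s.

The coincidences occur in disjoint pairs. Substitute all these relations, and treat the $u$'s, the $v$'s and the remaining matrix entries as independent variables. A block row or column operation shows that $\mathcal D$ is divisible by each of the squares $(u_h-u_{h'})^2$ and $(v_h-v_{h'})^2$ in question. These are coprime, so $\mathcal D$ is divisible by their product, and the pole is absent.

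In particular, the $A_1$-expansion of $H^{(2)}_{\vec Y}$ terminates for every $\vec Y$.

### 3.4 Perturbative part

We need one resultant. Let
$$
\mathcal N(x,x')=\prod_{c\,:\ \rho_0=\tilde F(x')=0}F(x).
$$
By (3.10), $\det(L_jR_i)=\mathcal N(A_i,A_j)$.

For $i\ne j$ put $t=\mu/A_i$ and $t'=1/(\mu A_j)$. Along the line $\tilde F(A_j)=0$ in the $(b,c)$-plane, $\rho_0$ is a monic quadratic in $c$, and $dF(A_i)/dc=A_i^2(t-t')$. Hence $\mathcal N(A_i,A_j)=A_i^4(t-t')^2\rho_0$, evaluated at the point where also $F(A_i)=0$. At that point
$$
F=(x-A_i)(x^2-\beta x+t),\qquad \tilde F=(x-A_j)(x^2-\beta'x+t').
$$
Let $f_k$ be the elementary symmetric functions of the other four $A$'s, so that $tt'=f_4$. Equation (3.1) gives
$$
\beta+\beta'=f_1,\qquad \beta t'+\beta't=f_3,\qquad \rho_0=A_iA_j(f_2-t-t'-\beta\beta').
$$
Eliminating $\beta$ and $\beta'$ produces the resolvent cubic of the four $A$'s, evaluated at $t+t'$. In factorized form, $(t-t')^2\rho_0=-A_iA_j\,t^{-3}\prod_{k<l}(t-A_kA_l)$. Therefore
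$$
\mathcal N(A_i,A_j)=-\mu^{-3}A_i^2A_j\prod_{\substack{k<l\\ k,l\ne i,j}}(\mu-A_iA_kA_l).\tag{3.11}
$$

We now show that $\tau_n=\mathcal G(\Xi_n)$, where, with sums over $2,\dots,5$,
$$
\begin{aligned}
\Xi_2&=\sum_i\Big(\frac{A_1}{A_i}+\frac{A_i}{A_6}\Big)-A_1\sum_{i<j}A_iA_j-\frac{A_0}{A_6}-\frac{A_1}{A_0},\\
\Xi_4&=\sum_i\Big(\frac{A_1+s}{A_i}+\frac{2A_i}{A_6}\Big)-\mu_+A_1\sum_{i<j}A_iA_j+\frac{A_1-r-r'-s}{A_6}-\frac sr-\frac s{r'}-\mu^2+\mu^4 .
\end{aligned}
$$

For distinct $i,j\in\{2,\dots,5\}$, let $D$ be the shift $(A_i,A_j)\mapsto(gA_i,A_j/g)$. Insert $(u-v)\psi_l(u)\psi_l^*(v)$ with $u=g^{1/2}A_i$ and $v=g^{-1/2}A_j$. By (2.2), this has the same effect as multiplying $\Lambda_l$ by
$$
\frac{(x-gA_i)(x-A_j/g)}{(x-A_i)(x-A_j)}.
$$
Inserting it on every strip $l>\nu$ therefore gives $D\tau_n$. Wick's theorem and (3.6) yield
$$
\frac{D\tau_n\;D^{-1}\tau_n}{\tau_n^2}=\frac{\det(L_iR_j)\det(L_jR_i)}{\prod_{l\le\nu}\Lambda_l(A_i)\Lambda_l(A_j)}.
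$$
For $n=4$, substituting (3.11) turns the right-hand side into
$$
\prod_{x=A_i,A_j}\frac{\prod_k(1-\mu A_1A_kx)(1-A_1A_kx/\mu)}{(1-A_1/x)(1-s/x)(1-x/A_6)^2},\tag{3.12}
$$
where $k$ runs over the two remaining indices in $\{2,\dots,5\}$. For $n=2$ it is the square root of (3.12) at $\mu=1$ with leading term one.

If a monomial $Q$ satisfies $DQ=g^{\pm1}Q$, the same second difference of $\mathcal G(Q)$ is $1/(1-Q)$. So $\mathcal G(\Xi_n)$ obeys the same equations as $\tau_n$.

The discrepancy $\log\big(\tau_n/\mathcal G(\Xi_n)\big)$ is a power series in $A_1$. Its coefficients are Laurent polynomials in $A_2,\dots,A_5$ over Laurent series in $\mu$. It is annihilated by every $D+D^{-1}-2$, so it depends on $A_2,\dots,A_5$ only through their product $A_0$. We can fix it by specialization.

For $n=2$, set $A_2=A_0$. Only the empty diagram survives and $\Xi_2=0$, so the discrepancy vanishes.

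For $n=4$, set $A_2=r$ and $A_3=r'$. Only the diagram at $s$ survives. Its sum is a series in $\mu^2$ whose coefficients are polynomials in $s_4=s/A_4$ and $s_5=s/A_5$, while
$$
\Xi_4=-\mu^2(1-\mu^2)(1-s_4)(1-s_5).
$$
The discrepancy depends only on $s_4s_5$ and $\mu$. It vanishes at $s_4=1$, where this sum is also trivial, so it vanishes identically.

Finally we multiply by (2.4), in the chamber of [4] and at small mass. For $n=2$ we include the strip $\mathcal S[P]$ on the other side of the web. The results are
$$
Z_{\rm pert}^{\frac12\mathbf{TAS}}=\mathcal G\Big(2\sum_{i<j}\frac{A_i}{A_j}-\sum_{1<j<k}A_1A_jA_k\Big),\tag{3.13}
$$
$$
Z_{\rm pert}^{1\,\mathbf{TAS}}=\mathcal G\Big(2\sum_{i<j}\frac{A_i}{A_j}-(\mu+\mu^{-1})\sum_{1<j<k}A_1A_jA_k\Big)\,\mathcal G(\mu^4-2\mu^2).\tag{3.14}
$$
Equation (3.13) is the perturbative formula conjectured in [4]. Equation (3.14) consists of the $SU(6)$ vector multiplet, one hypermultiplet of mass $m$ in the $\mathbf{20}$, and a factor independent of the Coulomb moduli. This is the matter content stated in (2.1).

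### 3.5 One and two instantons

For a single hook, (3.4) reduces to
$$
H^{(n)}=\mathrm{tr}\wedge^\nu\big[B_n(g^{-l}A_i)\cdots B_n(g^kA_i)\big].
$$
Put $T_\mu(x)=2x^3-\chi_1x^2+\chi_5x/\mu-\mu_+$. For the half-hypermultiplet we obtain
$$
H^{(2)}_{\square_i}=T_1(A_i),\qquad H^{(2)}_{\{1,1\}_i}=\mathrm{tr}\,B_2(A_i)B_2(gA_i),
$$
$$
H^{(2)}_{\square_i\square_j}=T_1(A_i)T_1(A_j)+(g-2+g^{-1})A_iA_j\det\Big[\frac{B_2(A_i)-B_2(A_j)}{A_i-A_j}\Big].
$$
The diagram $\{2\}$ follows by $g\to g^{-1}$. Expanded with (3.8), these give the character polynomials found in [4] at one and two instantons. The remainders conjectured there to vanish are therefore zero.

For the massive web, $H^{(4)}_{\square_i}=\mathcal N(A_i,A_i)$, where
$$
\mathcal N(x,x)=T_\mu(x)T_{1/\mu}(x)+\mu_-^2\,(2-\chi_5x+\chi_4x^2-\mu_+x^3).
$$
To compare with [6], use the symmetry of the resultant,
$$
\mathcal N(x,x')=(x/x')^4\prod_{c\,:\ \rho_0=F(x)=0}\tilde F(x').
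$$
It shows that $x'^3\mathcal N$ contains the powers $x'^{-1},\dots,x'^5$, with both extreme coefficients proportional to $x^4$. Since $\sum_jA_j^d/P'(A_j)=0$ for $0\le d\le4$, it follows that
$$
\sum_{i,j=1}^6\frac{A_i^{\kappa-2}A_j^3\,\mathcal N(A_i,A_j)}{P'(A_i)P'(A_j)}=0\qquad\text{for }|\kappa|\le2 .
$$
The diagonal terms give the one-instanton part of (2.8). Evaluating the others by (3.11), we find for $SU(6)_\kappa+1\,\mathbf{TAS}$
$$
Z_1=\frac{g\,\mu^{-3}}{(1-g)^2}\sum_{i\ne j}\frac{A_i^\kappa A_j^4}{P'(A_i)P'(A_j)}\prod_{\substack{k<l\\ k,l\ne i,j}}(\mu-A_iA_kA_l).\tag{3.15}
$$
Up to sign conventions for $q$ and $m$, this is the unrefined sum over roots obtained from the blow-up equations in [6]. It confirms both the mass and the Chern–Simons level in (2.1).

## 4 Refinement for the half-hypermultiplet

For general $\Omega$-parameters $g_1,g_2$, put $\theta=g_1g_2$ and place the box $(i,j)$ at $zg_1^{i-1}g_2^{j-1}$. For a tuple of diagrams $\vec\lambda$ at positions $z_a$, define
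$$
\mathcal Y_{\vec\lambda}(x)=\prod_a(x-z_a)\prod_{\phi\in\vec\lambda}\frac{(x-g_1\phi)(x-g_2\phi)}{(x-\phi)(x-\theta\phi)},\qquad
U_{\vec\lambda}=\sum_az_a-(1-g_1)(1-g_2)\sum_{\phi\in\vec\lambda}\phi .
$$
Let $\bar U$ be $U$ with all variables inverted. The zeros of $\mathcal Y$ are the addable boxes, and its poles are $\theta$ times the removable boxes.

Let $w(\vec\lambda,\vec Y)$ be the Nekrasov summand of the tail $[SU(6)]-U(3)_0$, with $U(3)$ diagrams $\vec\lambda$ and coupling $\hat q$. We normalize it so that $w(\emptyset,\emptyset)=1$ and
$$
w(\vec\lambda,\vec Y+x)=\mathcal Y_{\vec\lambda}(\theta x)\,w(\vec\lambda,\vec Y).\tag{4.1}
$$
We use the pole cancellation for $qq$-characters [17]. It states that, with the matching normalization of $\hat q$, the sum
$$
\mathcal X_{\vec Y}(x)=\sum_{\vec\lambda}w(\vec\lambda,\vec Y)\Big[\mathcal Y_{\vec\lambda}(\theta x)+\hat q\,\frac{\mathcal Y_{\vec Y}(x)}{\mathcal Y_{\vec\lambda}(x)}\Big]
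$$
has, at each order in $\hat q$, no finite poles other than those of $\mathcal Y_{\vec Y}$.

Write $\mathcal Z_{\vec Y}=\sum_{\vec\lambda}w(\vec\lambda,\vec Y)$. By (4.1), the value of $\mathcal X_{\vec Y}$ at an addable box $x$ is $\mathcal Z_{\vec Y+x}$. Likewise its residue at $\theta\phi$ is $\hat q\,\mathcal Z_{\vec Y-\phi}\,\mathrm{Res}_{\theta\phi}\mathcal Y_{\vec Y}$. Therefore
$$
\mathcal Z_{\vec Y+x}=\sum_{d=0}^3c_dx^d+\hat q\sum_{\phi\ \rm removable}\frac{x^2}{\theta^2\phi^2}\,\frac{\mathrm{Res}_{\theta\phi}\mathcal Y_{\vec Y}}{x-\theta\phi}\,\mathcal Z_{\vec Y-\phi}.
$$
The expansions at $\infty$ and $0$ fix the coefficients. With $\mathsf z=z_1z_2z_3$, they are
$$
\begin{aligned}
c_3&=(\theta^3+\hat q)\,\mathcal Z_{\vec Y},&c_2&=(\hat q-\theta^2)\sum_{\vec\lambda}w\,U_{\vec\lambda}-\hat q\,U_{\vec Y}\mathcal Z_{\vec Y},\\
c_0&=-(\mathsf z+\hat q/\mathsf z)\,\mathcal Z_{\vec Y},&c_1&=(\theta\mathsf z-\hat q/\mathsf z)\sum_{\vec\lambda}w\,\bar U_{\vec\lambda}+(\hat q/\mathsf z)\,\bar U_{\vec Y}\mathcal Z_{\vec Y}.
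\end{aligned}
$$

Refined Higgsing [16] sets the two $SU(2)$ fugacities $\hat q/\theta^3$ and $\hat q/\mathsf z^2$ to $\theta^{-1}$ and $\theta$. The refinement of (2.5) is thus
$$
\hat q=\theta^2,\qquad (z_1,z_2,z_3)=(A_1,\,A_6,\,\theta^{1/2}A_0).
$$
Each summand is regular there. The bifundamental factor vanishes unless $\lambda_1\subset Y_1$ and $\lambda_2\subset Y_6$, and each box of $\lambda_3$ carries a power of $A_1$. All the sums above therefore converge as series in $A_1$.

At these values, the two unknown sums in $c_1$ and $c_2$ have vanishing coefficients. For $H_{\vec Y}=\mathcal Z_{\vec Y}/\mathcal Z_\emptyset$ we obtain
$$
\begin{aligned}
H_{\vec Y+x}={}&\Big[\theta^2\big((1+\theta)x^3-U_{\vec Y}x^2\big)-\theta^{1/2}\big(1+\theta-\theta\bar U_{\vec Y}x\big)\Big]H_{\vec Y}\\
&+\sum_{\phi\ \rm removable}\frac{x^2}{\phi^2}\,\frac{\mathrm{Res}_{\theta\phi}\mathcal Y_{\vec Y}}{x-\theta\phi}\,H_{\vec Y-\phi}.
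\end{aligned}\tag{4.2}
$$
Starting from $H_\emptyset=1$, this determines every refined factor in finitely many steps. It also shows that the factors are rational and Weyl covariant. At $\theta=1$ they reduce to $H^{(2)}_{\vec Y}$.

## 5 Summary and discussion

We constructed the tail (2.1), which supplies the mass parameters missing from the webs for $SU(6)$ with $N_{\bf TAS}=1,\frac32,2$. Equations (2.8) and (3.4) express the unrefined partition functions of these webs, and of the web with $N_{\bf TAS}=\frac12$, as finite sums at every instanton number. Together with the exact perturbative part, they prove the truncations conjectured in [4]. The recursion (4.2) extends the half-hypermultiplet result to the refined case.

Some questions remain. We have matched the massive web with the blow-up equations only at one instanton. Formula (3.4) turns the comparison at all orders into an explicit algebraic identity, which we have not proved. We have also not refined the massive factor, which would require the $qq$-characters of all three nodes of the tail. Finally, we have not addressed the marginal theories left without a web in [4], nor rank-3 antisymmetric matter for $SU(7)$ and $Sp(4)$. The argument of section 3.1 applies to other trees of strips and may be useful for these cases.
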